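\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\C}{{\mathcal C}} \nc{\D}{{\mathcal D}} \nc{\M}{{\mathcal M}}
\nc{\Z}{{\mathbb Z}} \nc{\Q}{{\mathbb Q}} \nc{\N}{{\mathbb N}}
\nc{\CC}{{\mathbb C}}
\nc{\ch}{\operatorname{ch}} \nc{\chr}{\operatorname{char}}
\nc{\br}{\operatorname{br}} \nc{\St}{\operatorname{St}}
\nc{\hgt}{\operatorname{ht}} \nc{\Hom}{\operatorname{Hom}}
\nc{\End}{\operatorname{End}} \nc{\im}{\operatorname{Im}}
\nc{\Ker}{\operatorname{Ker}} \nc{\opp}{{\operatorname{opp}}}
\nc{\ten}{\otimes} \nc{\map}{\longrightarrow}
\nc{\Lemma}{{\bf Lemma:}\ } \nc{\Theorem}{{\bf Theorem:}\ }
\nc{\Cor}{{\bf Corollary:}\ } \nc{\Def}{{\bf Definition:}\ }
\nc{\Prop}{{\bf Proposition:}\ }
\nc{\pf}{\smallskip\noindent{\bf Proof.}\ }
\nc{\ssn}{\subsection{}} \nc{\sssn}{\subsubsection{}}

\title{Nonexistence of quantum groups of higher generations}
\author{Claude}
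\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $X$ be the weight lattice of a nonempty finite root system. Let
$\ell\ge3$ be an odd integer, prime to $3$ if a component of type
$G_2$ is present. Steinberg's theorem factors an irreducible character
of a semisimple group in characteristic $p$ according to all the
$p$-adic digits of its highest weight. For Lusztig's quantum group
$U_\zeta$ at a primitive $\ell$-th root of unity the factorization
stops after one step. To state it, write $L_\zeta(\lambda)$ for the
simple $U_\zeta$-module of type 1 with highest weight $\lambda$,
$\chi(\mu)$ for the Weyl character, and $f\mapsto f^{[m]}$ for the
endomorphism $e^\mu\mapsto e^{m\mu}$ of $\Z[X]$.

\medskip\noindent\Theorem (see \cite{L1} and \cite{J}, Chapter H)
If $\lambda_0$ is $\ell$-restricted and $\mu$ is dominant, then
$\ch L_\zeta(\lambda_0+\ell\mu)=
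\ch L_\zeta(\lambda_0)\cdot\chi(\mu)^{[\ell]}$.\qed

\medskip
Lusztig \cite{L2} iterated this formula. Write a dominant weight as
$\lambda=\lambda_0+\ell\lambda_1+\dots+\ell^k\lambda_k$, with
$\lambda_0,\dots,\lambda_{k-1}$ restricted and $\lambda_k$ dominant.
The {\em characters of generation $k$} are
$$
E^k_\lambda=\chi(\lambda_k)^{[\ell^k]}\cdot
\prod_{i=0}^{k-1}\bigl(\ch L_\zeta(\lambda_i)\bigr)^{[\ell^i]}.
$$
Their common value for large $k$ is denoted by $E^\infty_\lambda$.
Generation $0$ consists of the irreducible characters of the complex
group, and generation $1$ of those of $U_\zeta$. If $\ell$ is a
sufficiently large prime, generation $\infty$ consists of the
irreducible characters in characteristic $\ell$, by \cite{AJS}. A
parallel hierarchy of tilting characters is introduced in \cite{LW}.

Soergel and Lusztig proposed that there might be further analogues of
the quantum group, approximating the modular theory more and more
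closely; the proposal is recorded in the introduction to \cite{An}.
The generations $2\le k<\infty$ are the expected irreducible
characters of such objects. For $\mathfrak{sl}_2$, Angiono \cite{An}
constructed complex algebras with an iterated Steinberg factorization.
They are built as cleft extensions rather than as Hopf algebras. Yang
and Zhao \cite{YZ} attached quantum groups to Morava $E$-theories and
found Lusztig's formulas for certain of their simple modules in
type $A$.

We prove that the proposed quantum groups do not exist, as soon as
their representations are required to have a tensor product.

In this paper a {\em monoidal category} over an algebraically closed
field $K$ is a $K$-linear abelian category, with finite dimensional
$\Hom$ spaces and objects of finite length, equipped with a monoidal
structure that is bilinear and exact in each variable. We do not ask
for duals, a braiding, a fiber functor or standard objects. We say
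that $\C$ {\em realizes} a family of elements of $\Z[X]$ if some ring
homomorphism $\ch:K_0(\C)\map\Z[X]$ takes the classes of the simple
objects bijectively to that family. Our main result is the following.

\medskip\noindent\Theorem Suppose that a monoidal category over $K$
realizes the characters of generation $k\ge1$. Then either $k=1$ and
$\chr K=0$, or $k=\infty$ and $\chr K=\ell$. In particular the
generations $2\le k<\infty$ are not realized over any field, for any
root system.

\medskip
The same method excludes analogues of the higher Frobenius kernels.
Let $G$ be the simply connected group with our root system in
characteristic $p>2$, let $T$ be a maximal torus, and let $G_r$ be the
$r$-th Frobenius kernel. For large $p$ the irreducible characters of
$G_1T$ are realized over $\CC$ by graded modules over the small
quantum group \cite{AJS}.

\medskip\noindent\Theorem If a monoidal category over $K$ realizes the
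irreducible characters of $G$, or those of $G_rT$ for some $r\ge2$,
then $\chr K=p$.

\medskip
The closest earlier results are reconstruction theorems. Kazhdan and
Wenzl \cite{KW} treated rigid semisimple categories of type $A$, and
we borrow their idea of producing braid operators from the
decomposition of a tensor square. For $SL_2$, Ostrik \cite{O} proved a
universal property of the category of modules over the quantum group
at a root of unity, and Bichon and Riche \cite{BR} studied Hopf
algebras with a dense big cell. There is also a familiar reason to
expect our theorems for rigid braided categories. Frobenius twists
should then form a symmetric subcategory, as they do for $U_\zeta$,
and in characteristic zero such subcategories are governed by
Deligne's theorem \cite{D}. Our task is to manufacture enough of this
symmetry from the characters alone.

\ssn The paper is arranged as follows. In the second section we keep,
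from each simple character, only the string of weights that issues
from the highest weight in the direction of one simple root. We state
a theorem about these strings and deduce both results above from it.

The third section proves that theorem. We pass to a category in which
the strings are the characters. This is a categorical form of the
truncation to a Levi subgroup \cite{S}, and it need not preserve
rigidity. In the new category there is an object $V$ with two weights,
and its Frobenius twist $M$ is a subquotient of $V^{\ten\ell}$. The
Steinberg factorization forces $V\ten V$ to split, after a change of
$V$, and the splitting gives an action of the braid group. On the
tensor powers of $M$ this action factors, up to scalars, through the
symmetric group. Hence the first reducible symmetric power of $M$ is
determined by the characteristic of $K$.

The fourth section contains two extensions and some open questions.

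\section{Generations and their strings.}

\subsection{Categories with characters.} Denote the set of dominant
weights by $X^+$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum
of positive roots. The set $\N$ contains $0$.

\sssn \Def A {\em category with characters} is a monoidal category
$\C$ together with a ring homomorphism $\ch:K_0(\C)\map\Z[X]$, such
that the simple objects $L(\lambda)$ are indexed by a subset of $X$
containing $X^+$, and
$$
\ch L(\lambda)\in e^\lambda+\sum_{\mu<\lambda}\N\,e^\mu .
$$

A category realizing one of the families from the Introduction is a
category with characters.

\subsection{Strings.} Fix a simple root $\alpha$ for the rest of the
paper. The {\em string} of a character with highest weight $\lambda$
is the sum of its terms with weights in $\lambda-\N\alpha$. The string
of a product of such characters is the product of their strings.

\sssn \Def A category with characters has {\em uniform strings} if
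there are polynomials $P_n(t)$, $n\in\N$, such that for every
$\lambda\in X^+$ the string of $L(\lambda)$ equals
$e^\lambda P_n(e^{-\alpha})$, where
$n=\langle\lambda,\alpha^\vee\rangle$.

\medskip
The unit object has character $1$, so $P_0=1$. Put
$Q_n(t)=1+t+\dots+t^n$.

\sssn \Lemma \label{strings} A category realizing one of the families
from the Introduction has uniform strings. They are as follows.
\begin{itemize}
\item[(i)] For generation $k<\infty$, write
$n=n_0+n_1\ell+\dots+n_k\ell^k$ with $0\le n_i<\ell$ for $i<k$. Then
$P_n(t)=\prod_{i\le k}Q_{n_i}(t^{\ell^i})$. For generation $\infty$
the product runs over all the digits of $n$ in base $\ell$.
\item[(ii)] Let $n_i$ be the $p$-adic digits of $n$. For $G$ we have
$P_n(t)=\prod_iQ_{n_i}(t^{p^i})$, and for $G_rT$ we have
$P_n(t)=\prod_{i<r}Q_{n_i}(t^{p^i})$.
\end{itemize}

\pf Let $\nu$ be restricted, let $m=\langle\nu,\alpha^\vee\rangle$,
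and let $v$ be a highest weight vector of $L_\zeta(\nu)$. The space of
weight $\nu-j\alpha$ is spanned by $F_\alpha^{(j)}v$. It vanishes for
$j>m$, because the character is invariant under the Weyl group. For
$j\le m$ the vector $E_\alpha^{(j)}F_\alpha^{(j)}v$ is $v$ times a
Gaussian binomial coefficient with upper entry $m<\ell$, and that
coefficient is nonzero. So the string is $e^\nu Q_m(e^{-\alpha})$. The
same argument applies to restricted simple $G$-modules and to all
simple modules over the complex group. Now (i) follows from the
definition of $E^k_\lambda$. Part (ii) follows from Steinberg's
theorem and the description of the simple $G_rT$-modules, see
\cite{J}, II.3.17 and II.9.6.\qed

\subsection{The second break.} Let $\C$ have uniform strings. For an
integer $s\ge1$ define the {\em break}
$$
\br(s)=\min\{n\ge1\mid P_{sn}(t)\ne Q_n(t^s)\},
$$
with $\br(s)=\infty$ if there is no such $n$. Consider the following
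initial piece of a Steinberg factorization:
$$
\St(s,\ell):\qquad P_{s(a+\ell b)}(t)=Q_a(t^s)\,Q_b(t^{s\ell})
\quad\text{for }0\le a<\ell,\ 0\le b\le2 .
$$
It implies $\br(s)=\ell$ and $\br(s\ell)\ge3$. In the next statement
and in its proof $\ell$ may be any integer that is at least $3$.

\sssn \Theorem \label{key} Let $\C$ be a category with characters over
$K$ that has uniform strings and satisfies $\St(s,\ell)$. Then
$\br(s\ell)=\infty$ if $\chr K=0$, and $\br(s\ell)=\chr K$ otherwise.

\medskip
The proof occupies Section 3.

\sssn \Cor The two theorems on realizations stated in the Introduction
hold.

\pf We use Lemma~\ref{strings}. For generation $k$ with
$1\le k<\infty$, the condition $\St(\ell^{k-1},\ell)$ holds and
$\br(\ell^k)=\infty$. Hence $\chr K=0$. For generation $k$ with
$2\le k\le\infty$, the condition $\St(1,\ell)$ holds and
$\br(\ell)=\ell$. Hence $\chr K=\ell$. The two conclusions are
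incompatible when $2\le k<\infty$.

For $G$, and for $G_rT$ with $r\ge2$, the condition $\St(1,p)$ holds
and $\br(p)=p$. Hence $\chr K=p$.\qed

\section{The symmetry of the Frobenius twist.}
Throughout this section $\C$ is a category with characters that has
uniform strings.

\subsection{The category of leading terms.} We first discard the
weights that lie off the strings.

\sssn \Lemma \label{leading} There is a category with characters $\D$
over $K$ whose simple objects have the same index set as those of
$\C$, and in which the character of $L(\lambda)$ is the string of
$L(\lambda)$.

\pf Let $\hgt:X\map\Q$ be the additive function equal to $0$ on
$\alpha$ and to $1$ on the other simple roots. For $a\in\Q$ let
$\C_{\le a}$ consist of the objects all of whose weights have height
at most $a$, and define $\C_{<a}$ likewise. These are Serre
subcategories, since characters have nonnegative coefficients. Put
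$$
\D_a=\C_{\le a}/\C_{<a},\qquad \D=\bigoplus_{a\in\Q}\D_a .
$$
The tensor product sends $\C_{\le a}\times\C_{\le b}$ to
$\C_{\le a+b}$. It sends $\C_{<a}\times\C_{\le b}$ and
$\C_{\le a}\times\C_{<b}$ to $\C_{<a+b}$. By exactness, the tensor
product of two morphisms that become invertible in $\D_a$ and $\D_b$
becomes invertible in $\D_{a+b}$. So the tensor product descends to
$\D$, together with its constraints, and it stays exact.

Define the character of an object of $\D_a$ as the part of height $a$
of its character in $\C$. This is additive and multiplicative. The
simple objects of $\D_a$ are the $L(\lambda)$ with $\hgt(\lambda)=a$.
Their endomorphism rings are still $K$, and their new characters are
their strings.\qed

\sssn \label{rules} From now on we work in $\D$. We suppress the
associativity constraints, and we write $YZ$ for $Y\ten Z$ and $Y^n$
for $Y^{\ten n}$. We refer to a weight $\mu$ by its monomial $e^\mu$.
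A character is called {\em simple} if it belongs to a simple object.
The following facts are used without further comment.
\begin{itemize}
\item[(i)] The simple characters are linearly independent. So the
character of an object determines its composition factors.
\item[(ii)] Tensoring with a nonzero object is exact and faithful. For
subobjects $Y'\subset Y$ and $Z'\subset Z$ we have
$Y'Z\cap YZ'=Y'Z'$.
\item[(iii)] If a weight has multiplicity one in $Y$, then it occurs
in at most one simple subobject of $Y$.
\item[(iv)] The opposite category $\D^\opp$, with the same tensor
product of objects, is a category with characters. It has the same
polynomials $P_n$.
\end{itemize}

\sssn \Lemma \label{shift} Let $Y$ be a nonzero proper subobject of
$Z^2$. Then $YZ\ne ZY$ as subobjects of $Z^3$.

\pf Otherwise $YZ^2=ZYZ=Z^2Y$ in $Z^4$. Then
$YZ^2=YZ^2\cap Z^2Y=Y^2$, so $Y\ten(Z^2/Y)=0$. This is
impossible.\qed

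\subsection{Doublets and their quadratic algebras.} Suppose that
$\br(s)\ge3$. A {\em doublet of width $s$} is an object $V=L(\lambda)$
with $\lambda\in X^+$ and $\langle\lambda,\alpha^\vee\rangle=s$. For a
doublet we put
$$
x=e^\lambda,\qquad y=e^{\lambda-s\alpha},\qquad d=xy,\qquad
h_n=h_n(x,y)=\sum_{i=0}^nx^{n-i}y^i .
$$
Thus $\ch V=h_1$ and $h_1h_n=h_{n+1}+dh_{n-1}$. The weight
$2\lambda-s\alpha$ is dominant and orthogonal to $\alpha$. Therefore,
for every $j\ge0$, the character $d^jh_n$ is simple when $n<\br(s)$,
and it is not simple when $n=\br(s)$. The condition $\St(s,\ell)$ says
that the characters
\begin{equation}\label{st}
d^j\,h_a(x,y)\,h_b(x^\ell,y^\ell),\qquad
j\ge0,\quad0\le a<\ell,\quad0\le b\le2,
\end{equation}
are simple.

The object $V^2$ has two composition factors, with characters $h_2$
and $d$. Call the second one $D$. We do not know yet that $V^2$ is
semisimple. Until the end of this subsection we assume that $D$ is a
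subobject of $V^2$.

An {\em ideal} is a sequence of subobjects $J_n\subset V^n$, $n\ge1$,
such that $VJ_n+J_nV\subset J_{n+1}$.

\sssn \Lemma \label{growth} Let $J$ be an ideal with $D\subset J_2$,
and let $n\ge2$. Suppose that $J_{n+1}=VJ_n+J_nV$ and
$J_{n-1}\ne V^{n-1}$. Then $J_n\ne J_{n-1}V$.

\pf If $J_n=J_{n-1}V$, then
$$
J_{n+1}=VJ_{n-1}V+J_nV=J_nV=J_{n-1}V^2 .
$$
But $J_{n+1}$ contains $V^{n-1}D$. The image of the latter in
$V^{n+1}/J_{n-1}V^2$ is $(V^{n-1}/J_{n-1})D$, which is not zero.\qed

\medskip
Let $I$ be the ideal generated by $D$, and put $A_n=V^n/I_n$.

\sssn \Lemma \label{hilb} We have $\ch A_n=h_n$ for
$1\le n\le\br(s)$.

\pf This is clear for $n\le2$. For $n\ge3$ we have
$I_n=I_{n-1}V+V^{n-2}D$, which gives an exact sequence
$$
A_{n-2}D\map A_{n-1}V\map A_n\map0 .
$$
By induction $A_{n-2}D$ is simple and $A_{n-1}\ne0$. The first arrow
is nonzero by Lemma~\ref{growth}, so it is injective. Hence
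$\ch A_n=h_1h_{n-1}-dh_{n-2}=h_n$.\qed

\sssn \Lemma \label{socle} Assume $\St(s,\ell)$. Then $A_\ell$ has
two composition factors, $M$ and $N$, with
$$
\ch M=x^\ell+y^\ell,\qquad \ch N=dh_{\ell-2}.
$$
The socle of $A_\ell$ is $M$.

\pf The first assertion follows from Lemma~\ref{hilb} and
\eqref{st}. Suppose that $N$ is a subobject of $A_\ell$. Let $J$ be
the ideal generated by $D$ and by the preimage $J_\ell\subset V^\ell$
of $N$. The weight $x^\ell$ does not occur in $J_\ell$. So
$x^{\ell+1}$ does not occur in $J_{\ell+1}=VJ_\ell+J_\ell V$, and
$J_{\ell+1}$ is a proper subobject of $V^{\ell+1}$. On the other hand
$V^{\ell+1}/J_\ell V\cong MV$ is simple by \eqref{st}. Thus
$J_{\ell+1}=J_\ell V$, contrary to Lemma~\ref{growth}.\qed

\medskip
We denote by $U\subset V^\ell$ the preimage of the socle, so that
$M=U/I_\ell$. The object $M=L(\ell\lambda)$ is a doublet of width
$s\ell$. We call it the {\em Frobenius twist} of $V$.

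\subsection{Splitting the tensor square.} The quotient of the algebra
$\bigoplus A_n$ by $M$ behaves like a truncated polynomial ring in two
variables. Its multiplication into the top degree supplies the missing
projection onto $D$.

\sssn \Prop \label{split} Assume $\St(s,\ell)$. Then there is a
doublet $W$ of width $s$ such that $W^2$ is semisimple.

\pf Take any doublet $V$ of width $s$. The assertion is the same for
$\D$ and $\D^\opp$, so we may assume that $D\subset V^2$. Let $J$ be
the ideal generated by $D$ and $U$, and put $B_n=V^n/J_n$. Then
$B_{\ell-1}=A_{\ell-1}$ and $B_\ell=N$.

The objects $MV$ and $VM$ are simple and have the weight
$x^{\ell+1}$. This weight has multiplicity one in $V^{\ell+1}$ and
does not occur in $I_{\ell+1}$. So the images of $MV$ and $VM$ in
$A_{\ell+1}$ are nonzero, and they coincide. In other words
$$
VU\subset UV+I_{\ell+1}=UV+V^{\ell-1}D .
$$
This is the case $n=\ell+1$ of the formula
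$$
J_n=J_{n-1}V+V^{n-2}D\qquad(n\ge\ell+1).
$$
The general case follows by induction from $J_{n+1}=VJ_n+J_nV$. Thus
for $n\ge\ell+1$ we have an exact sequence
$$
B_{n-2}D\map B_{n-1}V\map B_n\map0 .
$$
By Lemma~\ref{growth} its first arrow is nonzero when
$B_{n-1}\ne0$. We claim that
$$
\ch B_{\ell-1+j}=d^jh_{\ell-1-j}\qquad(0\le j\le\ell-1).
$$
The cases $j=0,1$ are known. For $j\ge2$ and $n=\ell-1+j$, induction
shows that $B_{n-2}D$ is simple. So the first arrow is injective, and
$$
\ch B_n=d^{j-1}(h_1h_{\ell-j}-h_{\ell-j+1})=d^jh_{\ell-1-j}.
$$

Put $W=B_{2\ell-3}$. Its character is $d^{\ell-2}h_1$, so it is a
doublet of width $s$, and
$$
W\cong D^{\ell-2}V\cong VD^{\ell-2}.
$$
The object $WV$ has two composition factors, with characters
$d^{\ell-2}h_2$ and $d^{\ell-1}$. The second one occurs as the
subobject $D^{\ell-2}D$ and as the quotient $B_{2\ell-2}$. Hence $WV$
is a direct sum of two simple objects. So is
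$W^2\cong WVD^{\ell-2}$.\qed

\subsection{Temperley--Lieb operators.} \label{TL} Let $V$ be a
doublet, of any width, such that $V^2$ is semisimple. Let $e$ be the
projector of $V^2$ onto $D$, and let $e_i\in\End(V^n)$ act as $e$ on
the factors $i$ and $i+1$. The images of $e_1$ and $e_2$ in $V^3$ are
the simple objects $DV$ and $VD$. The maps $e_2:DV\map VD$ and
$e_1:VD\map DV$ have the same scalar $\tau=\tau(V)\in K$ as their
composite in either order. Therefore
$$
e_i^2=e_i,\qquad e_ie_{i\pm1}e_i=\tau e_i,\qquad
e_ie_j=e_je_i\ \text{ for }|i-j|>1 .
$$
For $b\in K$ and $g_i=1-be_i$ a direct computation gives
\begin{equation}\label{braid}
g_1g_2g_1-g_2g_1g_2=-b\,(\tau b^2-b+1)(e_1-e_2).
\end{equation}

Define scalars $c_n$ by $c_1=c_2=1$ and $c_{n+1}=c_n-\tau c_{n-1}$.
We recall the Jones--Wenzl projectors. Their construction involves no
division by $\tau$.

\sssn \Lemma (see \cite{W}) \label{JW} Suppose that
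$c_1\cdots c_n\ne0$. The recursion
$$
f_0=f_1=1,\qquad f_{i+1}=f_i-\frac{c_i}{c_{i+1}}f_ie_if_i
$$
defines an idempotent $f_n$ such that $1-f_n$ is a linear combination
of nonempty products of $e_1,\dots,e_{n-1}$, and
$$
e_if_n=f_ne_i=0\ \ (i<n),\qquad
e_nf_ne_n=\frac{c_{n+1}}{c_n}f_{n-1}e_n .\qed
$$

\medskip
Let $S_n$ be the image of $f_n$ in $V^n$. Then
$S_n=\bigcap_{i<n}\Ker e_i$, and the kernel of $f_n$ is
$\sum_{i<n}\im e_i=I_n$. In particular $S_n\cong A_n$. The scalar
$\tau$ and the summands $S_n$ are the same for $\D$ and $\D^\opp$.

\sssn \Lemma \label{nonzero} Assume $\St(s,\ell)$. If $V$ has width
$s$ and $V^2$ is semisimple, then $\tau(V)\ne0$.

\pf If $\tau=0$, then all $c_n$ equal $1$, so $S_\ell$ is defined. By
Lemma~\ref{socle} it has the subobject $M$ with quotient $N$. The same
lemma in $\D^\opp$ shows that its only simple quotient is $M$. This is
a contradiction.\qed

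\subsection{The braid operator on the Frobenius twist.} We now
compute the scalar $\tau$ one step higher.

\sssn \Prop \label{quarter} Assume $\St(s,\ell)$. Let $V$ be a doublet
of width $s$ with $V^2$ semisimple, and let $M$ be its Frobenius
twist. Then $\chr K\ne2$, the object $M^2$ is semisimple, and
$\tau(M)=1/4$.

\pf {\em Step 1: a braid operator on $M^2$.} By Lemma~\ref{nonzero}
the equation $\tau b^2-b+1=0$ has a root $b\ne0,1$. By \eqref{braid}
the invertible operators $g_i=1-be_i$ define actions of the braid
groups on the powers of $V$. Let
$\beta_{m,n}:V^mV^n\map V^nV^m$ be the action of the positive braid
that carries the first $m$ strands across the last $n$. We have
\begin{equation}\label{hex}
\begin{split}
\beta_{m+m',n}&=(\beta_{m,n}\ten1)(1\ten\beta_{m',n}),\\
\beta_{m,n+n'}&=(1\ten\beta_{m,n'})(\beta_{m,n}\ten1).
\end{split}
\end{equation}
We claim that for $Z=I_\ell$ and for $Z=U$,
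\begin{equation}\label{move}
\beta_{n,\ell}(V^nZ)=ZV^n,\qquad\beta_{\ell,n}(ZV^n)=V^nZ .
\end{equation}
By \eqref{hex} it is enough to take $n=1$. The braids
$\beta_{1,\ell}$ and $\beta_{\ell,1}$ intertwine the generators $g_i$
acting within the block of $\ell$ strands. Since $b\ne0$, they also
intertwine the corresponding $e_i$. This proves the claim for
$I_\ell$. The two braids therefore induce isomorphisms between
$VA_\ell$ and $A_\ell V$. These isomorphisms match $VM$ with $MV$,
which are the only simple subobjects having the weight $x^{\ell+1}$.
This proves the claim for $U$.

Taking intersections in \eqref{move}, we see that
$\beta_{\ell,\ell}$ preserves $U^2$ and interchanges $I_\ell U$ with
$UI_\ell$. So it induces an automorphism $R$ of
$M^2=U^2/(I_\ell U+UI_\ell)$. The operators $R_1=R\ten1$ and
$R_2=1\ten R$ on $M^3$ satisfy $R_1R_2R_1=R_2R_1R_2$, because this
relation holds for the braids that induce them.

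{\em Step 2: $R^2$ is a scalar.} The operator
$\beta_{\ell,1}\beta_{1,\ell}$ induces a nonzero scalar $\kappa$ on
the simple object $VM$. By \eqref{hex},
$$
\beta_{\ell,n}\beta_{n,\ell}=(1\ten\beta_{\ell,n-1})
(\beta_{\ell,1}\beta_{1,\ell}\ten1)(1\ten\beta_{n-1,\ell}).
$$
By induction this operator induces $\kappa^n$ on $V^nM$. Since $M^2$
is a subquotient of $V^\ell M$, we obtain $R^2=\kappa^\ell$.

{\em Step 3: $R$ is not a scalar.} By \eqref{st} the object $M^2$ has
two composition factors, with characters $h_2(x^\ell,y^\ell)$ and
$d^\ell$. They remain simple and nonisomorphic after tensoring with
$V$ on either side. Choose a simple subobject $Y\subset M^2$.

The braid $\beta_{n,2\ell}$ induces an isomorphism
$\theta_n:V^nM^2\map M^2V^n$. The subobjects $\theta_1(VY)$ and $YV$
of $M^2V$ are simple and isomorphic, and $M^2V$ has no repeated
composition factor. So they are equal. By \eqref{hex} it follows that
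$\theta_n(V^nY)=YV^n$ for all $n$.

By \eqref{move} the map $\theta_\ell$ takes $UM^2$ to $M^2U$ and
$I_\ell M^2$ to $M^2I_\ell$. The automorphism that it induces on $M^3$
is $R_2R_1$. Moreover $\theta_\ell$ takes $UY=UM^2\cap V^\ell Y$ to
$YU$. Hence
$$
R_2R_1(MY)=YM .
$$
If $R$ were a scalar, this would contradict Lemma~\ref{shift}.

{\em Step 4: conclusion.} A nonsplit extension of two nonisomorphic
simple objects has only scalar endomorphisms. So $M^2$ is semisimple
by Step 3. Let $e'$ be its projector onto the summand with character
$d^\ell$. Then $R=a(1-b'e')$ with $a\ne0$ and $b'\ne0$. Step 2 gives
$(1-b')^2=1$. Thus $b'=2$, and $\chr K\ne2$. By Lemma~\ref{shift} we
have $e_1'\ne e_2'$. The braid relation for $R$ and formula
\eqref{braid}, applied to $M$, now give $4\tau(M)-1=0$.\qed

\subsection{The first reducible symmetric power.} It remains to read
off the break from the scalar $\tau$.

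\sssn \Prop \label{first} Suppose that $\br(s)\ge3$. Let $V$ be a
doublet of width $s$ such that $V^2$ is semisimple and $\tau(V)\ne0$.
Then $\br(s)$ is the least $n$ with $c_n=0$, and it is $\infty$ if
there is no such $n$.

\pf Let $\iota:D\map V^2$ and $\pi:V^2\map D$ be the inclusion and the
projection. The map $z=(\pi\ten1)(1\ten\iota):VD\map DV$ is invertible
because $\tau\ne0$. For $u:Y\map ZV$ put
$$
u^\sharp=(1_Z\ten\pi)(u\ten1_V):\ YV\map ZD .
$$
Then $(u^\sharp\ten1_V)(1_Y\ten\iota)=(1_Z\ten z)(u\ten1_D)$. So
$u\mapsto u^\sharp$ is an injection
\begin{equation}\label{adj}
\Hom(Y,ZV)\hookrightarrow\Hom(YV,ZD).
\end{equation}

Let $n\ge3$. Assume that for all $1\le j<n$ we have $c_j\ne0$,
$\ch S_j=h_j$ and $j<\br(s)$. This is true for $n=3$. Consider the
maps
$$
S_{n-2}D\overset{\phi}{\map}S_{n-1}V\overset{\psi}{\map}S_{n-2}D
$$
given by $f_{n-1}$ and $e_{n-1}$ respectively. By Lemma~\ref{JW} we
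have $\psi\phi=c_n/c_{n-1}$. The map $\psi$ is the image under
\eqref{adj} of the inclusion $S_{n-1}\subset S_{n-2}V$, so it is
nonzero. The same argument in $\D^\opp$ shows that $\phi\ne0$.

Suppose that $c_n=0$. Then the simple object $S_{n-2}D$ occurs at
least twice in $S_{n-1}V$. The character of the latter is
$h_n+dh_{n-2}$, so $h_n$ is not simple. Thus $\br(s)=n$.

Suppose that $c_n\ne0$. Since $\Ker\psi=S_n$, we get
$$
S_{n-1}V\cong S_n\oplus S_{n-2}D,\qquad\ch S_n=h_n .
$$
Let $Y\subset S_n$ be a simple subobject. By \eqref{adj} there is a
nonzero map from $YV$ to the simple object $S_{n-1}D$. So $x^ny$ is a
weight of $YV$, and one of $x^n$, $x^{n-1}y$ is a weight of $Y$.

Assume that $x^n$ is not a weight of $Y$. Then the highest weight of
$Y$ is $x^{n-1}y$, so $Y\cong S_{n-2}D$ and
$\dim\Hom(Y,S_{n-1}V)\ge2$. But $\ch(YV)=dh_{n-1}+d^2h_{n-3}$, so
$\dim\Hom(YV,S_{n-1}D)\le1$. This contradicts \eqref{adj}.

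Thus every simple subobject of $S_n$ has the weight $x^n$. Passing to
$\D^\opp$, we see that every simple quotient has it too. This weight
has multiplicity one, so $S_n$ is simple. Hence $n<\br(s)$, and the
induction continues.\qed

\subsubsection{Proof of Theorem~\ref{key}.} Choose a doublet of width
$s$ with semisimple square, as in Proposition~\ref{split}. By
Proposition~\ref{quarter} its Frobenius twist $M$ is a doublet of
width $s\ell$ with semisimple square, and $\tau(M)=1/4$. For this
value of $\tau$ the recursion in \ref{TL} gives $c_n=n/2^{n-1}$. So
Proposition~\ref{first}, applied to $M$, identifies $\br(s\ell)$ with
the least $n\ge1$ that vanishes in $K$.\qed

\section{Extensions and open questions.}

\subsection{Mixed radices.} Nothing is gained by allowing the orders
of the successive Frobenius twists to differ. Let
$\ell_1,\ell_2,\dots$ be a sequence in $\{3,4,\dots,\infty\}$ that
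stops at the first $\infty$, if there is one. Put $s_0=1$ and
$s_i=\ell_1\cdots\ell_i$. Every $n\in\N$ is uniquely a finite sum
$\sum n_is_i$ with $0\le n_i<\ell_{i+1}$.

\sssn \Theorem Let $\C$ be a category with characters over $K$ with
uniform strings $P_n(t)=\prod_iQ_{n_i}(t^{s_i})$, and let
$\ell_1<\infty$. Then the sequence is $(\ell_1,\infty)$ if
$\chr K=0$, and it is $(\ell_1,p,p,\dots)$ if $\chr K=p>0$.

\pf Whenever $\ell_i$ is finite, the condition $\St(s_{i-1},\ell_i)$
holds and $\br(s_i)=\ell_{i+1}$. Apply Theorem~\ref{key}.\qed

\medskip
These are the two shapes of the Steinberg factorization for quantum
general linear groups at roots of unity, see \cite{Do}.

\subsection{Module categories.} One could give up the tensor product
on the category of generation $k$ and ask only for functors of
tensoring with $U_\zeta$-modules. This is impossible too.

\sssn \Theorem Let $\M$ be a $\CC$-linear abelian category with finite
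dimensional $\Hom$ spaces and objects of finite length. Suppose that
the category of finite dimensional $U_\zeta$-modules of type 1 acts on
$\M$ from the right, bilinearly and exactly in each variable. Suppose
that an additive map $\ch:K_0(\M)\map\Z[X]$ satisfies
$\ch(Y\ten Z)=\ch Y\cdot\ch Z$ and takes the simple classes
bijectively to the characters of generation $k$. Then $k\le1$.

\pf Assume that $k\ge2$. Apply the construction of
Lemma~\ref{leading} to both categories; the action descends. The
acting category satisfies $\St(1,\ell)$. By Propositions \ref{split}
and \ref{quarter} it contains a doublet $M$ of width $\ell$ with
semisimple square and $\tau(M)=1/4$. All the corresponding $c_n$ are
nonzero.

Let $L$ be the simple object of the module category with character
$1$. The injection \eqref{adj} only involves tensoring on the right,
so it holds for $Y$ and $Z$ in the module category. The induction in
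the proof of Proposition~\ref{first} therefore applies with $M$ in
place of $V$ and $L\ten S_j$ in place of $S_j$. It shows that every
$L\ten S_n$ is simple. So the strings of $\M$ have
$\br(\ell)=\infty$, whereas Lemma~\ref{strings} gives
$\br(\ell)=\ell$.\qed

\subsection{Questions.} Our results do not exclude an algebra with the
simple characters $E^k_\lambda$ whose modules admit neither kind of
tensoring. We have also left aside the radix $2$, where the tensor
square of a doublet has three composition factors, and the Frobenius
kernels $G_r$ without the grading by $X$.

Finally, Theorem~\ref{key} controls only the strings of the Frobenius
twisted objects. It would be interesting to know whether, for a rigid
category in characteristic zero, one Steinberg factorization with the
restricted characters of $U_\zeta$ forces the whole character of
$L(\ell\mu)$ to be $\chi(\mu)^{[\ell]}$.

\end{document}
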